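\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\lbar}{\bar\lambda}

\begin{document}

\title{$\aleph_k$-free cogenerators by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20K20, 20K35; Secondary 03E05}
\keywords{locally free groups, cotorsion groups, counting arguments}

\begin{abstract}
Dugas, Herden and Shelah showed in ZFC that the $\aleph_k$-free groups suffice to
test whether an abelian group is cotorsion. We give a short, self-contained proof
in which a comparison of two cardinals replaces the $\lbar$-Black Box. The test
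groups are explicit groups of $k$-dimensional rational matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All groups in this note are abelian. For an uncountable cardinal $\kappa$, a group
is \emph{$\kappa$-free} if all of its subgroups with fewer than $\kappa$ elements
are free. The products $\Z^\lambda$ are the classical $\aleph_1$-free groups.
Non-free $\aleph_k$-free groups for integers $k\ge 2$ go back to Griffith \cite{Gr}
and Hill \cite{Hi}. To obtain such groups in ZFC with further properties, like a
trivial dual, Shelah \cite{S} and G\"obel and Shelah \cite{GS} developed a
prediction principle on a product of $k$ trees, the $\lbar$-Black Box.

The property that concerns us is the ability to detect \emph{cotorsion} groups,
that is, groups $C$ with $\Ext(T,C)=0$ for every torsion-free $T$. A class of
torsion-free groups is a \emph{cogenerating family} if it is enough to check this
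condition for $T$ in the class. The singleton $\{\Q\}$ is such a family. So is the
class of $\aleph_1$-free groups, by the following result of G\"obel and Prelle.

\begin{theorem}[\cite{GP}]\label{GP}
If $\lambda$ is an infinite cardinal with $|C|\le 2^\lambda=\lambda^{\aleph_0}$ and
$\Ext(\Z^\lambda,C)=0$, then the group $C$ is cotorsion.
\end{theorem}

Dugas, Herden and Shelah passed from $\aleph_1$ to every $\aleph_k$. Our purpose is
to give a simpler proof of their theorem.

\begin{theorem}[ZFC, \cite{DHS}]\label{main}
For every group $C$ and every integer $k\ge 1$, the two conditions below are
equivalent.
\begin{itemize}
\item[(i)] $C$ is cotorsion.
\item[(ii)] $\Ext(F,C)=0$ whenever $F$ is $\aleph_k$-free.
\end{itemize}
\end{theorem}

The proof in \cite{DHS}, the only one we know of, encodes the failure of (i) in an
unsolvable system of equations and uses the $\lbar$-Black Box to build this system
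into a non-split extension. The test group lies in a $\Z$-adic completion, and its
$\aleph_k$-freeness comes from a combinatorial enumeration lemma followed by the
construction of a basis. We need none of these steps. Our test group consists of
the finitely supported $k$-dimensional rational matrices whose lines satisfy a
bound on denominators. Since this definition is inherited by hyperplanes, one
filtration reduces freeness in dimension $k$ to dimension $k-1$. Moreover, the
group in dimension $k$ maps, with small kernel, onto a large direct sum of copies
of the group in dimension $k-1$. Hence the non-vanishing of $\Ext$ passes from one
dimension to the next by counting, starting from $\Q$ in dimension $0$.

Several ingredients have earlier sources. The counting argument is usually credited
to Hunter \cite{Hu}. Its closest use is by Bazzoni and \v{S}\v{t}ov\'\i\v{c}ek
\cite{BS}, who apply it with a single tree to flat Mittag-Leffler modules; over
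$\Z$ this gives the case $k=1$. The product of $k$ trees comes from \cite{S,GS}.
So does the idea of spending one coordinate for each aleph, which is already
present in Kuratowski's characterization of the alephs \cite{Ku}. A similar gain of
one cardinal appears in Nunke's work \cite{Nu} on $\Tor$ of $p$-groups, and
conditions imposed line by line are familiar from product codes. What we add is the
choice of groups, which makes both inductions short. None of the results quoted
above is used in the proofs.

Section \ref{groups} introduces the groups and proves two lemmas about them, and
Section \ref{proof} deduces Theorem \ref{main}. Section \ref{final} is not needed
for that theorem. It shows that the same groups also give the cardinality bound
obtained in \cite{DHS}.

\section{The groups $F(\lbar)$}\label{groups}

\subsection{Lines and hyperplanes}

We write ${}^\omega\lambda$ and ${}^n\lambda$ for the sets of sequences in
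$\lambda$ of length $\omega$ and $n$, respectively, and $G^{(I)}$ for the direct
sum of copies of a group $G$ indexed by $I$. For an infinite cardinal $\lambda$,
let $A_\lambda$ be the group of all finitely supported functions
$a:{}^\omega\lambda\to\Q$ such that
\begin{equation}\label{cond}
n!\sum_{\eta\restr n=\sigma}a(\eta)\in\Z
\qquad\text{for all $n<\omega$ and $\sigma\in{}^n\lambda$.}
\end{equation}

Given any sequence $\lbar=\langle\lambda_1,\ldots,\lambda_k\rangle$ of infinite
cardinals, put
\[\Lambda={}^\omega\lambda_1\times\cdots\times{}^\omega\lambda_k.\]
An \emph{$m$-line} is a subset of $\Lambda$ obtained by fixing all coordinates but
the $m$-th, and an \emph{$m$-hyperplane} is one obtained by fixing only the $m$-th
coordinate. We identify an $m$-line with ${}^\omega\lambda_m$, and an
$m$-hyperplane with the product of the other $k-1$ factors.

\begin{definition}
Let $F(\lbar)$ be the group of all finitely supported functions $f:\Lambda\to\Q$
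whose restriction to each $m$-line belongs to $A_{\lambda_m}$, for $1\le m\le k$.
\end{definition}

For $k=0$ the set $\Lambda$ is a single point and there are no conditions, so
$F(\emptyset)=\Q$. For $k=1$ we get $A_{\lambda_1}$. A line of a hyperplane is also
a line of $\Lambda$, and therefore
\begin{equation}\label{slice}
\text{restriction to an $m$-hyperplane maps $F(\lbar)$ into
$F(\langle\lambda_i\mid i\ne m\rangle)$.}
\end{equation}

\subsection{The freeness}

\begin{lemma}\label{free}
If $\lbar$ has length $k\ge 1$, then $F(\lbar)$ is $\aleph_k$-free.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $\lbar$ at once. Let $H\subseteq F(\lbar)$ be a
subgroup with $|H|\le\aleph_{k-1}$. List without repetition, as
$\langle P_\alpha\mid\alpha<\tau\rangle$ with $\tau\le\omega_{k-1}$, the
hyperplanes on which some element of $H$ is non-zero. For $\alpha\le\tau$ put
\[H_\alpha=\{f\in H\mid f\restr P_\beta=0
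\text{ whenever }\alpha\le\beta<\tau\}.\]
Each $f$ is non-zero on only finitely many hyperplanes, so these groups form a
continuous chain from $H_0=0$ to $H_\tau=H$. Restriction to $P_\alpha$ has kernel
$H_\alpha$ on $H_{\alpha+1}$, whence
\[H_{\alpha+1}/H_\alpha\cong
R_\alpha:=\{f\restr P_\alpha\mid f\in H_{\alpha+1}\}.\]
It suffices to show that every $R_\alpha$ is free, for then each step of the chain
splits and $H\cong\bigoplus_{\alpha<\tau}R_\alpha$.

If $k=1$, then $\alpha$ is finite and each $P_\beta$ is a singleton
$\{\eta_\beta\}$. The elements of $H_{\alpha+1}$ are supported in
$\{\eta_0,\ldots,\eta_\alpha\}$. Choose $n$ such that
$\eta_\alpha\restr n\ne\eta_\beta\restr n$ for all $\beta<\alpha$. Then
\eqref{cond} with $\sigma=\eta_\alpha\restr n$ gives $n!f(\eta_\alpha)\in\Z$ for
all $f\in H_{\alpha+1}$. Thus $R_\alpha$ embeds in $\frac1{n!}\Z$ and is free.

Let $k\ge 2$. A point in the support of an element of $H_{\alpha+1}$ is the
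intersection of the $k$ hyperplanes through it, and these are among the $P_\beta$
with $\beta\le\alpha$. There are at most $|\alpha+1|^k$ such points, so
\[|R_\alpha|\le|H_{\alpha+1}|\le|\alpha|+\aleph_0<\aleph_{k-1}.\]
By \eqref{slice} and the induction hypothesis, $R_\alpha$ is a subgroup of an
$\aleph_{k-1}$-free group. Hence it is free.
\end{proof}

\subsection{The exact sequence}\label{seq}

Let $k\ge 1$, and abbreviate
\[F=F(\lbar),\qquad G=F(\langle\lambda_1,\ldots,\lambda_{k-1}\rangle),\qquad
\lambda=\lambda_k.\]
Let $D\subseteq{}^\omega\lambda$ be the set of eventually zero sequences and
$E={}^\omega\lambda\setminus D$. For $\eta\in{}^\omega\lambda$, let
$\eta^{[n]}\in D$ be $\eta\restr n$ followed by zeros. By \eqref{slice}, each
$f\in F$ has slices $f_\eta=f(\,\cdot\,,\eta)\in G$, almost all of them zero.

\begin{lemma}\label{exact}
The map $\pi(f)=(f_\eta)_{\eta\in E}$ gives an exact sequence
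\[0\longrightarrow K\longrightarrow F\overset{\pi}{\longrightarrow}G^{(E)}
\longrightarrow 0\]
in which $K$ embeds in $G^{(D)}$.
\end{lemma}

\begin{proof}
An element of the kernel $K$ is determined by its slices over $D$, which gives the
embedding. For surjectivity, let $\eta\in E$ and $g\in G$. Choose $n$ such that
$n!g$ has integer values, and define $f:\Lambda\to\Q$ by
\[f_\eta=g,\qquad f_{\eta^{[n]}}=-g,\qquad f_\nu=0\text{ for all other }\nu.\]
The conditions on $m$-lines with $m<k$ hold because all slices of $f$ lie in $G$.
On a $k$-line, $f$ takes a value $q\in\frac1{n!}\Z$ at $\eta$, the value $-q$ at
$\eta^{[n]}$, and zero elsewhere. For $\sigma\in{}^j\lambda$, the sum in
\eqref{cond} is therefore $0$ if $j\le n$, and is $0$ or $\pm q$ if $j>n$. In both
cases $j!$ times the sum is an integer. So $f\in F$, and $\pi(f)$ has $g$ in
coordinate $\eta$ and zero elsewhere. Such elements generate $G^{(E)}$.
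\end{proof}

For any group $C$, we obtain an exact sequence
\begin{equation}\label{long}
\Hom(K,C)\overset{\partial}{\longrightarrow}\prod_{\eta\in E}\Ext(G,C)
\longrightarrow\Ext(F,C).
\end{equation}
In particular, $\Ext(F,C)\ne 0$ whenever $\partial$ is not onto.

\section{The proof of Theorem \ref{main}}\label{proof}

Since $\aleph_k$-free groups are torsion-free, (i) implies (ii).

Suppose that $C$ is not cotorsion, say $\Ext(T,C)\ne 0$ with $T$ torsion-free. As
$T$ embeds in some $\Q^{(I)}$, the group $\Ext(T,C)$ is a quotient of
$\Ext(\Q,C)^I$, and so $\Ext(\Q,C)\ne 0$. We show by induction on $k\ge 0$ that
$\Ext(F(\lbar),C)\ne 0$ for some $\lbar$ of length $k$. By Lemma \ref{free}, this
shows that (ii) fails for every $k\ge 1$.

The case $k=0$ has just been settled. Let $k\ge 1$, and assume that
$G=F(\langle\lambda_1,\ldots,\lambda_{k-1}\rangle)$ satisfies $\Ext(G,C)\ne 0$. Put
\[\mu_0=|C|+|G|,\qquad \mu_{i+1}=2^{\mu_i},\qquad
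\lambda_k=\lambda=\sup_{i<\omega}\mu_i.\]
A subset of $\lambda$ is determined by its intersections with the $\mu_i$, so
$2^\lambda\le\prod_{i<\omega}2^{\mu_i}\le\lambda^{\aleph_0}\le 2^\lambda$. In the
notation of Section \ref{seq}, we thus have $|D|=\lambda$ and $|E|=2^\lambda$, and
Lemma \ref{exact} gives $|K|\le\lambda$. Consequently,
\[|\Hom(K,C)|\le\lambda^\lambda=2^\lambda<2^{2^\lambda}\le
\Big|\prod_{\eta\in E}\Ext(G,C)\Big|.\]
The map $\partial$ in \eqref{long} cannot be onto, and $\Ext(F(\lbar),C)\ne 0$.
\qed

\section{Final Remark}\label{final}

The cardinals $\lambda_m$ chosen above are larger than necessary. The last section
of \cite{DHS} provides, for $k\ge 2$, a single $\aleph_k$-free group that tests all
groups of size at most $\lambda_1=\lambda_1^{\aleph_0}$ and whose size is obtained
from $\lambda_1$ by $k-1$ exponentiations. The group $F(\lbar)$ does the same. To
see this, we replace the count by a diagonal argument, which is the one behind
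Shelah's Easy Black Box.

\begin{theorem}[ZFC]
Let $k\ge 1$, let $\lambda_1=\lambda_1^{\aleph_0}$ be infinite, and let
$\lambda_{m+1}=2^{\lambda_m}$ for $1\le m<k$. Then the $\aleph_k$-free group
$F=F(\lbar)$ has cardinality $\lambda_k$, and a group $C$ with $|C|\le\lambda_1$ is
cotorsion if and only if $\Ext(F,C)=0$.
\end{theorem}

\begin{proof}
All finitely supported functions $\Lambda\to\Z$ lie in $F$, so
$|F|=|\Lambda|=\lambda_k$. If $C$ is cotorsion, then $\Ext(F,C)=0$. Suppose that
$C$ is not cotorsion and $|C|\le\lambda_1$, and use the notation of
Section \ref{seq}. Either $G=\Q$, or $k\ge 2$ and $|G|=\lambda_{k-1}$. In both
cases $|C|^{|G|}\le\lambda$, and by induction on $k$ we may assume
$\Ext(G,C)\ne 0$. We must show that $\partial$ is not onto.

For $\eta\in E$, let $F_\eta$ consist of those $f\in F$ whose slices vanish outside
$\{\eta\}\cup\{\eta^{[n]}\mid n<\omega\}$, and put $K_\eta=K\cap F_\eta$. The proof
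of Lemma \ref{exact} shows that $\pi$ maps $F_\eta$ onto the summand of $G^{(E)}$
with index $\eta$. By naturality, the coordinate $(\partial\varphi)_\eta$ is the
image of $\varphi\restr K_\eta$ under the connecting map of
$0\to K_\eta\to F_\eta\to G\to 0$. Hence it depends only on
$\varphi\restr K_\eta$.

We have $K_\eta=\bigcup_{n<\omega}K_{\eta\restr n}$, where $K_{\eta\restr n}$
consists of those $f\in K$ whose slices vanish outside
$\{\eta^{[0]},\ldots,\eta^{[n]}\}$. This group depends only on
$\sigma=\eta\restr n$ and embeds in $G^{n+1}$. So for each finite sequence $\sigma$
we can list $\Hom(K_\sigma,C)$, allowing repetitions, as
$\langle\varphi_{\sigma,\alpha}\mid 0<\alpha<\lambda\rangle$. Say that $\eta\in E$
\emph{guesses} $\varphi\in\Hom(K,C)$ if
\[\eta(n)\ne 0\quad\text{and}\quad
\varphi\restr K_{\eta\restr n}=\varphi_{\eta\restr n,\eta(n)}
\qquad\text{for all }n<\omega.\]
All maps guessed by a given $\eta$ agree on $K_\eta$. We can therefore choose
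$\xi_\eta\in\Ext(G,C)$ with $\xi_\eta\ne(\partial\varphi)_\eta$ for every $\varphi$
guessed by $\eta$. But every $\varphi$ is guessed by some $\eta\in E$, as one sees
by choosing $\eta(0),\eta(1),\ldots$ in turn. Thus $(\xi_\eta)_{\eta\in E}$ is not
in the image of $\partial$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
S. Bazzoni, J. \v{S}\v{t}ov\'\i\v{c}ek, \emph{Flat Mittag-Leffler modules over
countable rings}, Proc. Amer. Math. Soc. {\bf 140} (2012), 1527--1533,
arXiv:1007.4977.

\bibitem{DHS}
M. Dugas, D. Herden, S. Shelah, \emph{$\aleph_k$-free cogenerators},
Rend. Sem. Mat. Univ. Padova {\bf 144} (2020), 87--104, arXiv:1909.00595.

\bibitem{GP}
R. G\"obel, R. Prelle, \emph{Solution of two problems on cotorsion abelian groups},
Arch. Math. {\bf 31} (1978), 423--431.

\bibitem{GS}
R. G\"obel, S. Shelah, \emph{$\aleph_n$-free modules with trivial dual},
Results Math. {\bf 54} (2009), 53--64.

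\bibitem{Gr}
P. A. Griffith, \emph{$\aleph_n$-free abelian groups},
Quart. J. Math. Oxford (2) {\bf 23} (1972), 417--425.

\bibitem{Hi}
P. Hill, \emph{New criteria for freeness in abelian groups II},
Trans. Amer. Math. Soc. {\bf 196} (1974), 191--201.

\bibitem{Hu}
R. H. Hunter, \emph{Balanced subgroups of abelian groups},
Trans. Amer. Math. Soc. {\bf 215} (1976), 81--98.

\bibitem{Ku}
C. Kuratowski, \emph{Sur une caract\'erisation des alephs},
Fund. Math. {\bf 38} (1951), 14--17.

\bibitem{Nu}
R. J. Nunke, \emph{On the structure of Tor, II},
Pacific J. Math. {\bf 22} (1967), 453--464.

\bibitem{S}
S. Shelah, \emph{$\aleph_n$-free abelian group with no non-zero homomorphisms to
$\Z$}, Cubo {\bf 9} (2007), 59--79, arXiv:math/0609634.

\end{thebibliography}
\end{document}
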